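\documentclass[a4paper,11pt,leqno]{article}
\usepackage{amsfonts,amsmath,amssymb,amsthm,fullpage}

\newtheorem*{thm*}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{defn}[thm]{Definition}
\newtheorem*{notation*}{Notation}

\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\cK}{\mathcal{K}}

\begin{document}
\title{On isospectral drums bounded by a rectangle and analytic curves}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We construct pairs of non-congruent plane domains with the same Dirichlet spectrum and the same
Neumann spectrum whose boundaries are real analytic away from four right angles. Both domains are
obtained from the same rectangle by cutting out holes, which can be taken to be $32$ equal discs
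or $8$ congruent strictly convex ovals, and both have all the symmetries of the rectangle. We also
show that Borg's uniqueness theorem for symmetric potentials fails on every non-square rectangle
with commensurable sides. The proofs rest on an isomorphism of permutation representations of
a wallpaper group, and we show that there are no other isomorphisms of its kind.
\end{abstract}

\tableofcontents

\section{Introduction}
In 1946, Borg \cite{Bor} proved that a potential on an interval that is symmetric about the
midpoint is determined by its Dirichlet eigenvalues. Twenty years later, Kac \cite{Kac} asked
whether a plane domain is determined by the Dirichlet eigenvalues of its Laplacian. The main source
of counterexamples to such statements is Sunada's observation \cite{Sun} that isomorphisms of
permutation representations, which Gassmann \cite{Gas} and Brauer \cite{Bra} had used to compare
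zeta functions of number fields, also give identities between spectra. B\'erard \cite{Ber} extended
this to quotients with singularities, and in 1992 Gordon, Webb and Wolpert deduced:

\begin{thm*}[\cite{GWW}]
There exist two non-congruent simply connected plane polygons with the same Dirichlet spectrum and
the same Neumann spectrum.
\end{thm*}

Their polygons are non-convex octagons, each glued from seven copies of a tile. Further gluing
patterns were found by Buser, Conway, Doyle and Semmler \cite{BCDS}; see \cite{GT} for a survey.
One may deform the tile and cut holes into it, but the outer boundaries of the resulting drums are
non-convex and have many corners. Whether there are isospectral plane domains with smooth boundary
is a well-known open problem.

In the opposite direction, Zelditch \cite{Zel} showed that, under a non-degeneracy condition, a
simply connected analytic domain with the two reflection symmetries of an ellipse is determined by
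its spectrum among such domains. The same two symmetries are assumed in work on two-dimensional
versions of Borg's theorem, in which a potential on a rectangle is to be recovered from its
eigenvalues; see for example \cite{KM}.

We consider drums whose outer boundary is a given rectangle and whose remaining boundary curves are
smooth. One can then ask whether the holes can be heard. Our main result is that they cannot, even
if they are known to be equal discs, placed symmetrically about both axes of the rectangle.

\begin{thm}\label{thm:drums}
Let $R$ be an open rectangle whose sides are commensurable and unequal. There are compact sets
$C,C'\subset R$ such that the domains $R\setminus C$ and $R\setminus C'$
\begin{enumerate}
\item are connected and invariant under the reflections in both axes of $R$;
\item have the same Dirichlet spectrum and the same Neumann spectrum;
\item are not congruent.
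\end{enumerate}
The sets $C$ and $C'$ can be taken to be finite disjoint unions of closed discs, all of the same
arbitrarily small radius. If the sides of $R$ are in the ratio $1:2$, then $32$ discs suffice, and
one may use instead $8$ congruent holes bounded by analytic curves of positive curvature.
\end{thm}

As far as we know, these are the first isospectral connected plane domains with a convex outer
boundary, and the first with only four singular boundary points. The same argument applies to
potentials and to inhomogeneous membranes.

\begin{thm}\label{thm:borg}
Let $m\neq n$ be positive even integers, let $R=(0,m)\times(0,n)$, and put
\[U(x,y)=\cos \pi x\,\cos 3\pi y-\cos 3\pi x\,\cos \pi y.\]
Then $U$ is invariant under every isometry of $R$, and for all $s\in\bR$ the operators
$-\Delta+sU$ and $-\Delta-sU$ on $R$ have the same Dirichlet spectrum and the same Neumann spectrum.
For $|s|<1/2$, so do the membranes of densities $1+sU$ and $1-sU$.
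\end{thm}

Theorem \ref{thm:drums} falls short of answering Kac's question for smooth domains, since the
four corners of the rectangle remain. Our last result says that they cannot be reduced to three
within the same construction. Call a convex polygon $P$ a \emph{reflection polygon} if all its
angles are of the form $\pi/k$, and write $W_P$ for the group generated by the reflections in its
sides. Let $W$ be the wallpaper group, of type p4g, that is generated by the reflections in the
lines $x=j$ and $y=j$ for $j\in\bZ$, together with the quarter-turn
\[r(x,y)=(1-y,x)\]
about the point $(\frac12,\frac12)$.

\begin{thm}\label{thm:class}
Let $\Gamma$ be a wallpaper group and let $P,P'$ be reflection polygons with
$W_P,W_{P'}\leq\Gamma$. The following are equivalent:
\begin{enumerate}
\item $\bQ[\Gamma/W_P]\cong\bQ[\Gamma/W_{P'}]$, but no element of $\Gamma$ maps $P$ to $P'$;
\item in suitable coordinates, obtained by a similarity, $\Gamma=W$ and the polygons $P,P'$ are
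images under elements of $W$ of $[0,m]\times[0,n]$ and $[1,m+1]\times[0,n]$, where $m\neq n$ are
positive even integers.
\end{enumerate}
\end{thm}

The paper is organised as follows. In section \ref{sec:spectra} we prove the form of the
Sunada--B\'erard theorem that we need. In section \ref{sec:relation} we establish the isomorphism
of permutation representations of $W$. The two subgroups involved are conjugate by a translation
that does not lie in $W$, so they have congruent fundamental domains, and the difference between
them only becomes visible once the plane is decorated with a $W$-invariant pattern. The idea of
telling two isometric quotients apart by a decoration goes back to Brooks \cite{Bro}, who used it
to construct isospectral potentials on closed surfaces; see also \cite{BK}. In section
\ref{sec:main} we deduce Theorems \ref{thm:drums} and \ref{thm:borg}, and in section
\ref{sec:class} we prove Theorem \ref{thm:class}.

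\begin{notation*}
A \emph{wallpaper group} is a discrete cocompact group of isometries of $\bR^2$. Its \emph{point
group} is the group of linear parts of its elements, and its \emph{mirrors} are the axes of its
reflections. Its rotations have order $1$, $2$, $3$, $4$ or $6$. We write $\det\gamma=\pm1$ for the
determinant of the linear part of an isometry $\gamma$. Two subsets of the plane are
\emph{$\Gamma$-equivalent} if an element of $\Gamma$ maps one to the other.

The reflection polygons are the rectangles and the triangles with angles
$(\frac\pi3,\frac\pi3,\frac\pi3)$, $(\frac\pi2,\frac\pi4,\frac\pi4)$ and
$(\frac\pi2,\frac\pi3,\frac\pi6)$. The images of a reflection polygon $P$ under $W_P$ tile the
plane, and $W_P$ permutes the tiles simply transitively. Every $W_P$-orbit of points meets $P$
exactly once, and the stabiliser of a point of $P$ is generated by the reflections in the sides
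through that point. Spectra are always counted with multiplicity.
\end{notation*}

\section{Spectra and permutation representations}\label{sec:spectra}
Throughout this section, $\Gamma$ is a wallpaper group.

\begin{defn}
A \emph{$\Gamma$-pattern} is a triple $(\cK,V,\rho)$, where $\cK\subset\bR^2$ is a
$\Gamma$-invariant, locally finite and possibly empty union of disjoint smoothly bounded closed
topological discs, none of which meets a mirror of $\Gamma$, and where $V$ and $\rho>0$ are smooth
real $\Gamma$-invariant functions on $\bR^2$.
\end{defn}

Fix a $\Gamma$-pattern, a character $\epsilon\in\{1,\det\}$ of $\Gamma$, and a boundary condition on
$\partial\cK$, which is either the Dirichlet condition or the Robin condition
$\partial_\nu u+\beta u=0$ with a constant $\beta\geq0$. For a reflection polygon $P$ with
$W_P\leq\Gamma$, let $\Omega_P$ be the complement of $\cK$ in the interior of $P$. Write
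$m_P(\lambda)$ for the multiplicity of $\lambda$ as an eigenvalue of
\begin{equation}\label{eq:problem}
-\Delta u+Vu=\lambda\rho u
\end{equation}
on $\Omega_P$, with the chosen condition on the holes, and with the Neumann condition on
$\partial P$ if $\epsilon=1$ and the Dirichlet condition on $\partial P$ if $\epsilon=\det$.

Let $\Lambda\leq W_P$ be a lattice of translations that is normal in $\Gamma$. Any sufficiently
divisible multiple of the translation lattice of $\Gamma$ will do. The finite group
$G=\Gamma/\Lambda$ acts isometrically on the perforated torus $M=(\bR^2\setminus\cK)/\Lambda$. Let
$E_\lambda$ be the $\lambda$-eigenspace of (\ref{eq:problem}) on $M$, with the chosen condition on
$\partial M$. It is a finite-dimensional representation of $G$.

\begin{lem}\label{lem:fold}
With $H=W_P/\Lambda$, we have $m_P(\lambda)=\dim\,(E_\lambda\otimes\epsilon)^H$.
\end{lem}
\begin{proof}
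The eigenvalue problem on $M$ is that of the quadratic form
\[q(u)=\int_M\left(|\nabla u|^2+V|u|^2\right)+\beta\int_{\partial M}|u|^2\]
in $L^2(M,\rho)$. The form domain is $H^1(M)$ in the Robin case. In the Dirichlet case it is
$H^1_0(M)$ and the last term is omitted. The form is $G$-invariant, so the right hand side of the
claimed equality is the multiplicity of $\lambda$ for the restriction of $q$ to those functions
that satisfy $u\circ h=\epsilon(h)u$ for all $h\in H$.

The surface $M$ is tiled by $|H|$ copies of $\Omega_P$, which $H$ permutes simply transitively. So
restriction to $\Omega_P$ identifies these functions with $L^2(\Omega_P,\rho)$. Such a function
lies in $H^1(M)$ if and only if it is of class $H^1$ on each copy and its two traces agree along
every side that is common to two copies. The reflection in a common side lies in $H$, exchanges the
two copies and fixes the side pointwise. The two traces are therefore equal if $\epsilon=1$ and
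opposite if $\epsilon=\det$. Thus there is no condition on $\partial P$ in the first case, while in
the second case the trace on $\partial P$ must vanish. These are the form domains of the two
problems on $\Omega_P$. Finally, restriction to $\Omega_P$ divides both $q$ and the squared norm
by $|H|$.
\end{proof}

The following consequence is a version of the theorems of Sunada \cite{Sun} and B\'erard \cite{Ber}.

\begin{cor}\label{cor:sunada}
Let $P,P'$ be reflection polygons with $W_P,W_{P'}\leq\Gamma$. If
$\bQ[\Gamma/W_P]\cong\bQ[\Gamma/W_{P'}]$, then $m_P(\lambda)=m_{P'}(\lambda)$ for all $\lambda$.
\end{cor}
\begin{proof}
Choose $\Lambda$ inside $W_P\cap W_{P'}$. By Lemma \ref{lem:fold} and Frobenius reciprocity,
$m_P(\lambda)$ is the inner product of the characters of $E_\lambda\otimes\epsilon$ and of
$\bQ[\Gamma/W_P]$, and similarly for $P'$.
\end{proof}

\section{A relation in the group p4g}\label{sec:relation}
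Let $W_0$ be the group generated by the reflections in the lines $x=j$ and $y=j$ for $j\in\bZ$. It
permutes the unit squares cut out by these lines simply transitively. The quarter-turn $r$
normalises $W_0$ and preserves the square $[0,1]^2$, so $W=W_0\rtimes\langle r\rangle$. We will use
the following two properties of $W$.

\begin{lem}\label{lem:W}
The group $W$ contains the translation by $(1,1)$, and it acts transitively on $\bZ^2$.
\end{lem}
\begin{proof}
The translation is the composition of $(x,y)\mapsto(-x,-y)$, which lies in $W_0$, with
$r^2\colon(x,y)\mapsto(1-x,1-y)$. The group $W_0$ contains the translations by $2\bZ^2$, and $r$
permutes the four vertices of $[0,1]^2$ cyclically.
\end{proof}

For positive integers $m$ and $n$, put
\[P=[0,m]\times[0,n],\qquad P'=[1,m+1]\times[0,n].\]

\begin{prop}\label{prop:relation}
We have $\bQ[W/W_P]\cong\bQ[W/W_{P'}]$.
\end{prop}
\begin{proof}
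Let $t$ be the translation by $(1,0)$, so that $W_{P'}=tW_Pt^{-1}$. We claim that for every
$h\in W_P$, the element $tht^{-1}$ is conjugate to $h$ in $W$. We can write
\[h(x,y)=(\pm x+2a,\;\pm y+2b),\qquad a\in m\bZ,\;b\in n\bZ,\]
and there are three cases.
\begin{itemize}
\item If the first sign is $+$, then $h$ commutes with $t$.
\item If the second sign is $+$, then $h$ commutes with the translation by $(0,1)$. So
$tht^{-1}$ is the conjugate of $h$ by the translation by $(1,1)$, which lies in $W$.
\item If both signs are $-$, then $h$ and $tht^{-1}$ are the half-turns about $(a,b)$ and
$(a+1,b)$. By Lemma \ref{lem:W}, some element of $W$ maps the first point to the second.
\end{itemize}
This proves the claim. Now let $\Lambda$ be the group of translations by $2mn\bZ^2$, and let $H,H'$
be the images of $W_P,W_{P'}$ in $G=W/\Lambda$. Conjugation by $t$ induces a bijection $H\to H'$
that keeps each element in its $G$-conjugacy class. The character of $\bQ[G/H]$ takes the value
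$|C_G(g)|\cdot|g^G\cap H|/|H|$ at $g\in G$, where $C_G(g)$ is the centraliser and $g^G$ the
conjugacy class of $g$. It is therefore equal to the character of $\bQ[G/H']$.
\end{proof}

\begin{lem}\label{lem:inequivalent}
Suppose that $m$ and $n$ are even. Then $P$ and $P'$ are $W$-equivalent if and only if $m=n$.
\end{lem}
\begin{proof}
The sum of the coordinates is even at the vertices of $P$ and odd at the vertices of $P'$. Its
parity on $\bZ^2$ is preserved by $W_0$ and changed by $r$. So an element of $W$ that maps $P$ to
$P'$ lies in $W_0r^{\pm1}$. It then exchanges the horizontal and vertical directions, which forces
$m=n$. Conversely, if $m=n$, then $rP=[1-m,1]\times[0,m]$ is the reflection of $P'$ in the line
$x=1$.
\end{proof}

\section{Isospectral drums -- main results}\label{sec:main}
In this section $m\neq n$ are positive even integers, $P$ and $P'$ are as above, and
$R=(0,m)\times(0,n)$. Every non-square rectangle with commensurable sides is similar to such an
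$R$. The isometry group of $R$ is generated by the reflections in the lines $x=m/2$ and $y=n/2$, so
it is contained in $W_0$.

\subsection{Rectangles with holes}
Let $K\subset(0,1)^2$ be a finite union of disjoint smoothly bounded closed topological discs, and
define
\[\Omega(K)=R\setminus\bigcup_{w\in W_0}wK.\]
This is a connected domain, and it is invariant under all isometries of $R$. Let $K^*$ denote the
reflection of $K$ in the line $x=1/2$.

\begin{thm}\label{thm:holes}
Suppose that $rK=K$ and $K^*\neq K$. Then $\Omega(K)$ and $\Omega(K^*)$ are not congruent. They have
the same Laplace spectrum for every combination of a Dirichlet or Neumann condition on $\partial R$
with a Dirichlet, Neumann or Robin condition on the holes.
\end{thm}
\begin{proof}
The convex hull of either domain is $R$, so a congruence between them is an isometry of $R$. It
therefore preserves $\Omega(K)$. But $\Omega(K)\neq\Omega(K^*)$, since the two domains differ inside
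the square $(0,1)^2$.

Put $\cK=\bigcup_{w\in W_0}wK$. This set is $W$-invariant, because $rK=K$. A reflection in $W$ whose
axis meets the interior of a unit square preserves that square, whereas the stabiliser of a unit
square in $W$ consists of rotations. So $\cK$ meets no mirror of $W$, and $(\cK,0,1)$ is a
$W$-pattern.

We have $\Omega_P=\Omega(K)$. The set $\cK-(1,0)$ is $W_0$-invariant. The part of $\cK$ in
$(1,2)\times(0,1)$ is the reflection of $K$ in the line $x=1$, so the part of $\cK-(1,0)$ in
$(0,1)^2$ is $K^*$. Hence $\Omega_{P'}=\Omega(K^*)+(1,0)$. The equality of spectra now follows from
Proposition \ref{prop:relation} and Corollary \ref{cor:sunada}.
\end{proof}

\begin{ex}\label{ex:discs}
The four points
\[\left(\tfrac15,\tfrac25\right),\quad\left(\tfrac35,\tfrac15\right),\quad
\left(\tfrac45,\tfrac35\right),\quad\left(\tfrac25,\tfrac45\right)\]
form an orbit of $r$. They are at distance $1/5$ from the boundary of the unit square, and at
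distance at least $1/\sqrt5>2/5$ from each other. For $0<\delta<1/5$, let $K$ be the union of the
closed discs of radius $\delta$ about these points. Then $K^*\neq K$, since $(\frac45,\frac25)$ is
not one of the centres. For $(m,n)=(2,4)$, each of the two drums is a rectangle with $32$ round
holes.
\end{ex}

\begin{ex}\label{ex:ovals}
Take polar coordinates $(\varrho,\theta)$ about $(\frac12,\frac12)$, and for $0<|a|<1/17$ let $K_a$
be the region
\[\varrho\leq f(\theta)=\tfrac13(1+a\sin4\theta).\]
It lies in $(0,1)^2$ and is $r$-invariant. Its boundary is analytic and has positive curvature,
because
\[f^2+2f'^2-ff''\geq f\cdot(f-f'')=\tfrac13f\cdot(1+17a\sin4\theta)>0.\]
We have $K_a^*=K_{-a}\neq K_a$. For $(m,n)=(4,2)$, each of the two drums has one hole in each of
its eight unit squares. That hole is a translate of $K_{\pm a}$, with signs
\[\begin{array}{|c|c|c|c|}\hline -&+&-&+\\ \hline +&-&+&-\\ \hline\end{array}
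\qquad\text{and}\qquad
\begin{array}{|c|c|c|c|}\hline +&-&+&-\\ \hline -&+&-&+\\ \hline\end{array}\]
respectively. Thus the second drum is obtained from the first by turning every hole through
$45^\circ$ about its centre.
\end{ex}

Theorem \ref{thm:holes}, applied to Examples \ref{ex:discs} and \ref{ex:ovals}, proves Theorem
\ref{thm:drums}.

\subsection{Potentials and densities}
\begin{proof}[Proof of Theorem \ref{thm:borg}]
The function $U$ is even and of period $2$ in each variable, so it is invariant under $W_0$, and in
particular under the isometries of $R$. Moreover,
\[U(1-y,x)=-\cos\pi y\,\cos3\pi x+\cos3\pi y\,\cos\pi x=U(x,y),\]
so $U$ is $W$-invariant. Since $|U|\leq2$, the triples $(\emptyset,sU,1)$ for $s\in\bR$ and
$(\emptyset,0,1+sU)$ for $|s|<1/2$ are $W$-patterns. By Proposition \ref{prop:relation} and
Corollary \ref{cor:sunada}, each of them has the same spectrum on $P$ as on $P'$. As
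$U(x+1,y)=-U(x,y)$, translating $P'$ back to $P$ replaces $s$ by $-s$.
\end{proof}

\section{Relations between reflection groups}\label{sec:class}
We now prove Theorem \ref{thm:class}. That (2) implies (1) is the content of Proposition
\ref{prop:relation} and Lemma \ref{lem:inequivalent}. For the converse, let $\Gamma$ be a wallpaper
group, and write $\chi_P$ for the character of $\bQ[\Gamma/W_P]$. We assume from now on that
$\chi_P=\chi_{P'}$. Comparing degrees shows that $P$ and $P'$ have the same area.

\subsection{Invariants of the permutation character}
\begin{lem}\label{lem:vertices}
For every point $p$ and every $k\geq2$, the polygons $P$ and $P'$ have the same number of vertices
of angle $\pi/k$ in the orbit $\Gamma p$.
\end{lem}
\begin{proof}
Let $\Gamma_p$ be the stabiliser of $p$. Its orbits on $\Gamma/W_P$ correspond to the $W_P$-orbits
on $\Gamma p$, and hence to the points $q\in\Gamma p\cap P$. In the orbit corresponding to $q$, the
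point stabilisers are conjugate to the stabiliser of $q$ in $W_P$. A rotation
$\gamma\in\Gamma_p$ of order $j\geq2$ generates a normal subgroup of $\Gamma_p$. So it fixes every
element of that orbit if $q$ is a vertex of angle $\pi/k$ with $j\mid k$, and no element otherwise.
Hence
\[\chi_P(\gamma)=|\Gamma_p|\sum_{j\mid k}\frac{N_k}{2k},\]
where the sum runs over the multiples $k$ of $j$, and $N_k$ is the number of vertices of angle
$\pi/k$ in $\Gamma p$. We have $N_k=0$ unless $\Gamma_p$ contains a rotation of order $k$. So these
equations determine the numbers $N_k$ by descending induction.
\end{proof}

In particular, $P$ and $P'$ are either congruent triangles or both rectangles.

\begin{lem}\label{lem:sides}
Suppose that $P$ and $P'$ are rectangles.
\begin{enumerate}
\item The rectangle $P'$ is $\Gamma$-equivalent to a translate of $P$.
\item For every mirror $\ell$ of $\Gamma$, the total length of the sides that lie on lines
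$\Gamma$-equivalent to $\ell$ is the same for $P$ and for $P'$.
\end{enumerate}
\end{lem}
\begin{proof}
We have $\chi_P(\gamma)\neq0$ if and only if $\gamma$ is conjugate to an element of $W_P$. So a
shortest non-trivial translation in $W_{P'}$ is conjugate in $\Gamma$ to a shortest one in $W_P$.
Such a translation is parallel to a shortest side of the rectangle and is twice as long. After
moving $P'$ by an element of $\Gamma$, the two rectangles therefore have parallel shortest sides of
equal length. They also have equal areas, and (1) follows.

For (2), let $d_\ell$ be the length of a shortest non-trivial translation of $\Gamma$ along $\ell$.
If a side of $P$ or $P'$ of length $b$ lies on a line equivalent to $\ell$, then $2b$ is a multiple
of $d_\ell$. Choose a positive multiple $d$ of $d_\ell$ that is a multiple of all these numbers
$2b$, and let $\gamma\in\Gamma$ be a glide reflection along $\ell$ through the distance $d$.
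Sorting the cosets fixed by $\gamma$ into orbits under its centraliser gives
\[\chi_P(\gamma)=\sum_h\,[C_\Gamma(h):C_{W_P}(h)],\]
where $h$ runs over the $W_P$-conjugacy classes of those elements of $W_P$ that are conjugate to
$\gamma$ in $\Gamma$.

The axis of a glide reflection in $W_P$ is $W_P$-equivalent to the line through exactly one side of
$P$, and each glide reflection in $W_P$ is conjugate in $W_P$ to its inverse. So there is one class
$h$ for each side that lies on a line equivalent to $\ell$. In either group, the centraliser of $h$
is generated by the reflection in its axis and the translations along its axis. The index is thus
$2b/d_\ell$ for a side of length $b$. Hence the total length in question is
$d_\ell\,\chi_P(\gamma)/2$, and likewise for $P'$.
\end{proof}

\subsection{Triangles}
\begin{prop}\label{prop:triangles}
If $P$ and $P'$ are triangles, then they are $\Gamma$-equivalent.
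\end{prop}
\begin{proof}
Let $v$ be a vertex of $P$ of smallest angle $\pi/k$, so that $k\in\{3,4,6\}$. By Lemma
\ref{lem:vertices}, we may assume that $v$ is a vertex of $P'$ with the same angle. After
reflecting $P'$ in a side through $v$ if necessary, we have $P'=\sigma P$ for a rotation $\sigma$
about $v$. Put $N=4$ if $k=4$, and $N=6$ otherwise. The angles between the mirrors of $\Gamma$
through $v$ are multiples of $\pi/N$, and hence so is the angle of $\sigma$.

The translation lattice $L$ of $W_P$ is square if $N=4$ and hexagonal if $N=6$, so it is invariant
under the rotation through $2\pi/N$. The lattices $L$ and $\sigma L$ have finite index in the
translation lattice of $\Gamma$, so $\sigma$ preserves the rational span of $L$. The rotation
through $\pi/N$ does not, since its trace is irrational. So the angle of $\sigma$ is a multiple of
$2\pi/N$. If $k=4$ or $6$, then this says that $\sigma\in W_P$. If $k=3$, then $\sigma P$ is one of
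the six tiles of the $W_P$-tiling around $v$.
\end{proof}

\subsection{Rectangles}
Suppose now that $P$ and $P'$ are not $\Gamma$-equivalent. By Proposition \ref{prop:triangles} they
are rectangles, and by Lemma \ref{lem:sides} we may assume that $P'=P+t$ for a vector $t$.

Take coordinate axes along two sides of $P$. The vertical mirrors of $\Gamma$ are equally spaced,
and so are the horizontal ones. We scale the two coordinates separately, so that these mirrors are
the lines $x=j$ and $y=j$ for $j\in\bZ$, and we call such a line even or odd according to the parity
of $j$. The reflections in them generate a subgroup $W_0$ of $\Gamma$, and parallel lines of the
same parity are $W_0$-equivalent. We have $P=[0,m]\times[0,n]$ for integers $m$ and $n$, and
$t\in\bZ^2$. Only the class of $t$ modulo $2$ matters.

Every translation in $\Gamma$ preserves both families of mirrors, so it is a translation by a vector
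in $\bZ^2$. Let $T\leq(\bZ/2\bZ)^2$ be the group of the classes of these vectors. By assumption,
$t\notin T$. An element of $\Gamma$ with diagonal linear part is the product of a translation and of
an element of $W_0$ that fixes the origin. We make two observations.
\begin{itemize}
\item[(a)] If the even and the odd vertical lines are $\Gamma$-equivalent, then $T$ contains
$(1,0)$ or $(1,1)$. Indeed, an isometry that maps a vertical line to a vertical line has diagonal
linear part.
\item[(b)] If $m$ and $n$ are even, then some $w\in\Gamma$ exchanges the horizontal and vertical
directions and maps $0$ to $t$.
\end{itemize}
To prove (b), note that all vertices of $P$ are $W_0$-equivalent to $0$ and all vertices of $P'$
to $t$. By Lemma \ref{lem:vertices}, some $w\in\Gamma$ maps $0$ to $t$. Suppose that $w$ does not
preserve the unordered pair of coordinate directions. The point group, which contains the
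reflections in both axes, is then dihedral of order $12$. There are more than two mirrors through
$t$, including a perpendicular pair, so the stabiliser of $t$ has order $12$ as well. It acts
transitively on the three perpendicular pairs of mirrors through $t$, so we can change $w$ so as to
preserve the pair of coordinate directions. It must exchange them, since $t\notin T$.

If $m$ is odd, then the reflection in $x=(m+1)/2$ maps $P$ to $P+(1,0)$, so the first coordinate of
$t$ does not affect the equivalence class of $P+t$. The same goes for $n$ and the second coordinate.
So $m$ and $n$ are not both odd. Suppose that $m$ is even and $n$ is odd. Then we may take
$t=(1,0)$. The horizontal sides of $P$ and $P'$ lie on the same lines, while the vertical sides lie
on even lines for $P$ and on odd lines for $P'$. By Lemma \ref{lem:sides} and (a), $T$ contains
$(1,0)$ or $(1,1)$. In both cases $P$ and $P'$ are equivalent, which is a contradiction. By
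symmetry, $m$ and $n$ are both even.

Let $w$ be as in (b). It exchanges the two families of mirrors, so they have the same spacing, and
our coordinates are obtained from the Euclidean ones by a similarity. Composing $w$ with reflections
in the axes, we may assume that $w(x,y)=(y,x)+t$. If $m=n$, then $wP=P'$. So $m\neq n$.

Suppose that $t=(1,1)$. Then $w$ maps the even vertical lines to the odd horizontal ones, and the
even horizontal lines to the odd vertical ones. Call their $\Gamma$-equivalence classes $A$ and $B$,
respectively. If $A\neq B$, then the sides in the class $A$ have total length $2n$ for $P$ and $2m$
for $P'$, contrary to Lemma \ref{lem:sides}. So $A=B$, and (a) gives $(1,0)\in T$. Conjugating by
$w$, we find that $(0,1)\in T$ too, whence $t\in T$, which is again a contradiction.

After exchanging the coordinates if necessary, we therefore have $t=(1,0)$. Then
$w(x,-y)=(1-y,x)$, so $r\in\Gamma$ and $W\leq\Gamma$. The point group of $\Gamma$ has order $8$, so
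$\Gamma$ is contained in the full symmetry group of $\bZ^2$, in which $W$ has index $2$. Since
$\Gamma$ does not contain the translation by $t$, we conclude that $\Gamma=W$. This completes the
proof of Theorem \ref{thm:class}.

\end{document}
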